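\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Knotoids with a given double branched cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbensi, Buck, Harrington and Lackenby showed that knotoids in $S^2$, taken up to reversion and rotation, correspond to knots equipped with a strong inversion. For every knot $K$, we determine the set of oriented knotoids whose double branched cover is $K$, together with the action of reversion and rotation on it. The answer is a recursion over the companionship tree of $K$. It gives the exact number of knotoids over $K$ and the exact number of strong inversions of $K$, and it shows that only knot-type knotoids are rotatable. We also count the planar knotoids with a given lift to the solid torus, and determine the rotatable ones.
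\end{abstract}

\maketitle

\section{Introduction}

Knotoids, introduced by Turaev \cite{turaev}, are classes of oriented arc diagrams in $S^2$ or $\mathbb{R}^2$ under Reidemeister moves that avoid the endpoints. A knotoid $k$ has a \emph{reverse} $\eps k=-k$, and a \emph{rotation} $\rho k=k_{\mathbf{rot}}$, obtained by reflecting a diagram and changing all of its crossings. These two operations generate an action of the Klein four-group $V=\{1,\rho,\eps,\rho\eps\}$.

Barbensi, Buck, Harrington and Lackenby \cite{BBHL} use a double branched cover to lift each knotoid $k$ in $S^2$ to a knot $\gamma_S(k)$. Write
$$F(K)=\{k \ :\ \gamma_S(k)=K\}$$
for the set of oriented knotoids over a knot $K$. Their main theorem \cite[Theorem 1.1]{BBHL} identifies the quotient $F(K)/V$ with the set of strong inversions of $K$ up to conjugacy. It does not say how many strong inversions there are, nor how many oriented knotoids belong to each of them. They settle both points when $K$ is hyperbolic or a sum of distinct hyperbolic knots. For a general knot they obtain that $F(K)$ is finite \cite[Corollary 1.2]{BBHL}.

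Here we compute $F(K)$ itself, with its $V$-action, for all knots. Cut the exterior of a non-trivial knot $K$ along its JSJ tori. The piece $M$ that contains the boundary torus $T_0$ is the \emph{root}. Its other boundary tori $T_1,\dots,T_n$ bound the exteriors of the \emph{companions} $J_1,\dots,J_n$. Either $K$ is a cable (we regard torus knots as cables of the trivial knot), or $K$ is composite, or $M$ is hyperbolic.

When $M$ is hyperbolic, let $\Gamma$ be the finite group of isometries of $M$ that extend to orientation-preserving diffeomorphisms of $(S^3,K)$; the extensions need not have finite order. Let $\Gamma_0$ be the subgroup preserving the orientation of $K$. Let $R$ be the set of $\sigma\in\Gamma$ that act as $-1$ on the homology of each boundary torus they preserve, and put $I(\sigma)=\{i\geq 1:\sigma (T_i)=T_i\}$. Finally, let $C=\{c\in\Gamma_0:c^2=1\}$. An element of $C$ translates $T_0$ by $(a\mu+b\lambda)/2$, where $\mu$ and $\lambda$ are the meridian and longitude, and we identify it with $\rho^a\eps^b\in V$.

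For a subgroup $A\leq V$ acting on a set $Y$, we write $V\times_AY$ for the quotient of $V\times Y$ by $(va,y)\sim(v,ay)$, with $V$ acting on the first factor. The trivial knot has exactly one knotoid over it, so the following theorem determines every $F(K)$ by induction.

\begin{thm}\label{thm:main}
Let $K$ be a non-trivial knot. There is a $V$-equivariant $1$-$1$ correspondence between $F(K)$ and the following set.
\begin{enumerate}
\item If $K$ is the $(p,q)$-cable of a knot $J$, with winding number $p\geq2$, the set is
$$V\times_{\langle\rho^{pq}\eps\rangle}F(J),$$
where the generator $\rho^{pq}\eps$ acts on $F(J)$ as $\rho^q\eps^p$.
\item If the root of $K$ is hyperbolic, the set is
$$\coprod_{\sigma}\ V\times_C\prod_{i\in I(\sigma)}F(J_i),$$
where $\sigma$ runs over representatives of the $\Gamma_0$-conjugacy classes in $R$, and $C$ acts on the product by formula \eqref{eq:action} below. Moreover, $\rho\notin C$.
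\item If $K$ is composite, the set consists of all tuples $(H;k_1,\dots,k_t)$, $t\geq0$, where $H$ is an oriented knot, $k_i\in F(K_i)$ for a prime knot $K_i$, and $K=H\#rH\#K_1\#\cdots\#K_t$. The group $V$ acts by formula \eqref{eq:products} below.
\end{enumerate}
\end{thm}

Here $rH$ is the reverse of $H$. Writing $\nu(K)=|F(K)|$, we obtain an exact count.

\begin{cor}\label{cor:count}
In cases $(1)$ and $(2)$ of Theorem \ref{thm:main} we have, respectively,
$$\nu(K)=2\,\nu(J)\qquad\text{and}\qquad \nu(K)=\frac{4}{|\Gamma_0|}\sum_{\sigma\in R}\ \prod_{i\in I(\sigma)}\nu(J_i).$$
In case $(3)$, $\nu(K)=0$ unless $K$ is invertible. If it is, let $Q_i$ be its distinct invertible prime summands, with multiplicities $a_i$, and let $\{H_j,rH_j\}$ be its distinct pairs of non-invertible prime summands, with multiplicities $l_j$. Then
$$\nu(K)=\prod_j(l_j+1)\cdot\sum_{(t_i)}\Big(\sum_i t_i\Big)!\ \prod_i\frac{\nu(Q_i)^{t_i}}{t_i!},$$
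where the sum is over $0\leq t_i\leq a_i$ with $t_i\equiv a_i \pmod 2$, and $0^0=1$.
\end{cor}

Proposition \ref{prop:inversions} gives the corresponding recursion for the number $s(K)$ of strong inversions of $K$. The finiteness statement of \cite{BBHL} becomes a sharp bound.

\begin{cor}\label{cor:bound}
If the exterior of a non-trivial knot $K$ has $m$ JSJ pieces, then $\nu(K)\leq 4^{m-1}\max\{4,(m-1)!\}$. For every $m\geq1$ there is a knot for which equality holds.
\end{cor}

A knotoid is \emph{rotatable} if $\rho k=k$. Knot-type knotoids are rotatable, and hyperbolic ones are not \cite[Theorem 1.4]{BBHL}. Theorem \ref{thm:main} decides all remaining cases.

\begin{thm}\label{thm:rot}
An oriented knotoid in $S^2$ is rotatable if and only if it is of knot type.
\end{thm}

A planar knotoid $k$ lifts to a knot $\gamma_T(k)$ of odd winding number in the solid torus. Let $F_T(P)$ be the set of oriented planar knotoids with lift $P$. It is shown in \cite[Theorem 1.8]{BBHL} that this set is a single point when $P$ is the core. We reduce the general case to Theorem \ref{thm:main}. Write $P(J)$ for the satellite of $J$ with pattern $P$.

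\begin{thm}\label{thm:planar}
Let $P$ be a knot of odd winding number in the solid torus. Let $J$ be any strongly invertible hyperbolic knot whose exterior is not diffeomorphic to a JSJ piece of the exterior of $P$. Then there is a $V$-equivariant bijection
$$F_T(P)\times F(J)\longrightarrow F(P(J)),$$
and so $|F_T(P)|=\nu(P(J))/4$.
\end{thm}

\begin{thm}\label{thm:planarrot}
An oriented planar knotoid is rotatable if and only if it has a diagram with both endpoints in the unbounded region.
\end{thm}

Several earlier results are close to ours. Kojima \cite{kojima} proved that $s(K)$ is finite, and Sakuma \cite{sakuma} computed it for torus and hyperbolic knots. Hirasawa, Hiura and Sakuma \cite{HHS} treat the same two classes with a half-axis marked. The existence of strong inversions on satellites was studied by Hartley \cite{hartley}, Whitten \cite{whitten} and Boileau \cite{boileau}. Comparing symmetries one JSJ piece at a time is the method of Sakuma \cite{sakuma2} for periods and of Paoluzzi \cite{paoluzzi} for involutions, and Baker and Buck \cite{BB} use it to bound the number of strong involutions of certain cables. The shape of our recursion is taken from Budney's description of spaces of long knots \cite{budney2}, and the assertion $\rho\notin C$ is a case of a proposition of his. Part $(3)$ of Theorem \ref{thm:main} follows at once from \cite{turaev} and \cite{CM}. What is new is parts $(1)$ and $(2)$ for satellite knots, and the consequences listed above.

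\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:pointed} we encode an oriented knotoid as an involution of a knot exterior with a marked fixed point. In Section \ref{sec:cut} we cut such involutions along tori. Theorem \ref{thm:main} and Corollary \ref{cor:count} are proved in Section \ref{sec:proof}. Section \ref{sec:sym} contains the proofs of Theorem \ref{thm:rot} and Corollary \ref{cor:bound}, the count of strong inversions, and examples. Section \ref{sec:planar} deals with planar knotoids.

We work in the smooth category. Diffeomorphisms and involutions of $3$-manifolds preserve orientation, and maps defined piece by piece are smoothed using invariant collars. Our notation is as follows:
\begin{itemize}
\item $\mathbb{K}(S^2)$ and $\mathbb{K}(\mathbb{R}^2)$ are the sets of oriented spherical and planar knotoids;
\item $E(K)$ is the exterior of the knot $K$;
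\item $\alpha(H)$ is the knot-type knotoid of an oriented knot $H$, and knotoids not of this form are called proper;
\item $\nu_v(K)$ is the number of elements of $F(K)$ fixed by $v\in V$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Products and lifts}
A labelled $\theta$-curve in $S^3$ has vertices $v_0,v_1$ and edges $e_0,e_+,e_-$. It is \emph{simple} if $e_+\cup e_-$ is unknotted.

\begin{thm}[Theorems 6.2 and 4.2 in \cite{turaev}]\label{thm:turaev}
The semigroup $\mathbb{K}(S^2)$ is isomorphic to the semigroup of isotopy classes of simple labelled $\theta$-curves under vertex sum. Each of its elements has a unique expression $\alpha(H)\,k_1\cdots k_t$, with $t\geq0$ and each $k_i$ proper and prime.
\end{thm}

Reversion exchanges the labels $v_0$ and $v_1$, and rotation exchanges $e_+$ and $e_-$ \cite[Section 3.2]{BBHL}. It follows that
\begin{equation}\label{eq:products}
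\begin{aligned}
\rho\big(\alpha(H)\,k_1\cdots k_t\big)&=\alpha(H)\,(\rho k_1)\cdots(\rho k_t),\\
\eps\big(\alpha(H)\,k_1\cdots k_t\big)&=\alpha(rH)\,(\eps k_t)\cdots(\eps k_1).
\end{aligned}
\end{equation}
The knot $\gamma_S(k)$ is the preimage of $e_0$ in the double cover of $S^3$ branched along $e_+\cup e_-$. The covering involution reverses it, so its orientation is immaterial.

\begin{thm}[\cite{CM}; Proposition 3.10 and Theorems 4.3, 4.4 in \cite{BBHL}]\label{thm:lifts}
We have $\gamma_S(k\cdot k')=\gamma_S(k)\#\gamma_S(k')$ and $\gamma_S(\alpha(H))=H\#rH$. The knot $\gamma_S(k)$ is trivial exactly when $k$ is trivial, and prime exactly when $k$ is proper and prime.
\end{thm}

We also use Waldhausen's theorem \cite{wald}: an involution of $S^3$ with a fixed point is conjugate to a half-turn about an unknotted circle.

\subsection{JSJ decompositions}
Let $M$, $T_i$ and $J_i$ be as in the introduction. Let $\mu_0,\lambda_0$ be the meridian and longitude of $K$, and let $\mu_i,\lambda_i\in H_1(T_i)$ be those of $J_i$.

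\begin{thm}[see Sections 2 and 4 of \cite{budney1}]\label{thm:jsj}
If $K$ is neither a cable nor composite, then $M$ is hyperbolic. Dehn filling $M$ along $\mu_0,\lambda_1,\dots,\lambda_n$ gives $S^3$, and the cores form a link $L_0\cup L_1\cup\dots\cup L_n$ in which $L_1\cup\dots\cup L_n$ is an unlink.
\end{thm}

\begin{thm}[\cite{MS}, \cite{BS}]\label{thm:eqjsj}
Let $\tau$ be an involution of the exterior of a non-trivial knot or of a non-split link. Then there is a $\tau$-invariant JSJ family of tori. Any two such families are related by an ambient isotopy that commutes with $\tau$.
\end{thm}

Existence is due to Meeks and Scott \cite[Theorem 8.6]{MS}. An invariant family projects to the characteristic toric family of the quotient orbifold, which Bonahon and Siebenmann \cite{BS} show to be unique up to isotopy; lifting that isotopy gives the second assertion.

\section{Oriented knotoids and pointed inversions}\label{sec:pointed}

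\subsection{Involutions of the torus}
An involution $\iota$ of a torus $T$ is \emph{elliptic} if it is conjugate to $z\mapsto-z$ on $\mathbb{R}^2/\Z^2$. An orientation-preserving involution of $T$ is either elliptic or free. Given fixed points $x,y$ of an elliptic involution $\iota$ and a path $\beta$ from $x$ to $y$, set
$$y-x=[\beta\cdot(\iota\beta)^{-1}]\in H_1(T;\Z_2).$$
The linear model shows that this does not depend on $\beta$, and that it defines a free and transitive action of $H_1(T;\Z_2)$ on the four fixed points. When $T$ bounds a knot exterior, we identify $H_1(T;\Z_2)$ with $V$ by $\mu\mapsto\rho$ and $\lambda\mapsto\eps$. We then write $vx$ for the translate of $x$ by $v\in V$.

\begin{lemma}\label{lem:torus}
Let $\iota,\iota'$ be elliptic involutions of $T$, with fixed points $x,x'$.
\begin{enumerate}
\item Some diffeomorphism isotopic to the identity conjugates $\iota$ to $\iota'$ and takes $x$ to $x'$.
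\item A diffeomorphism that commutes with $\iota$, fixes $x$ and acts trivially on $H_1(T)$ is equivariantly isotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, take any conjugating map and correct it by a linear map and a half-period translation, both of which commute with $z\mapsto -z$. In $(2)$, the diffeomorphism fixes all four fixed points. The mapping class group of the sphere $T/\iota$ with its four marked points is $PSL_2(\Z)\ltimes\Z_2^2$ \cite[Proposition 2.7]{FM}, and so the induced mapping class is trivial. Lifting gives an equivariant isotopy to the identity or to $\iota$. The action on homology excludes $\iota$.
\end{proof}

\subsection{Marking a fixed point}

\begin{defi}
An \emph{inversion} of a knot exterior $E$ is an involution $\tau$ that is elliptic on $\partial E$. A \emph{pointed inversion} is a triple $(E,\tau,x)$ with $x\in\Fix(\tau)\cap\partial E$. An \emph{isomorphism} of pointed inversions is an equivariant diffeomorphism that preserves the meridian slope and the marked point.
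\end{defi}

An isomorphism sends $(\mu,\lambda)$ to $\pm(\mu,\lambda)$. Since $\tau$ is an automorphism of $(E,\tau,x)$, we can always arrange for the sign to be $+$. A marked point carries the same information as a direction in the sense of \cite{sakuma, BI}, and the next statement is the labelled form of \cite[Theorem 1.1]{BBHL}.

\begin{prop}\label{prop:dictionary}
The set $F(K)$ is in bijection with the set of isomorphism classes $[E(K),\tau,x]$ of pointed inversions. Under this bijection, $v[E,\tau,x]=[E,\tau,vx]$ for all $v\in V$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:turaev} and Waldhausen's theorem, taking branched covers and taking quotients are inverse bijections between $F(K)$ and the conjugacy classes of strong inversions of $K$ in which the two fixed points on $K$ are labelled $v_0,v_1$ and the two half-axes are labelled $e_+,e_-$. Remove an invariant tubular neighbourhood of $K$, which is unique up to equivariant isotopy, and let $x$ be the point near $v_0$ at which $e_+$ leaves it. This point determines all the labels. Conversely, Lemma \ref{lem:torus}(1) extends a pointed inversion over the solid torus as $(z,w)\mapsto(\bar z,\bar w)$, with $x=(1,1)$. By Lemma \ref{lem:torus}(2), isomorphisms extend after an equivariant isotopy. This gives the bijection.

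Exchanging $e_+$ and $e_-$ moves $x$ across a diameter of a meridian disc, hence to $\rho x$. Exchanging $v_0$ and $v_1$ moves $x$ to the other end $y$ of the arc $a\subset\Fix(\tau)\cap E$ that starts at $x$. Let $\beta$ be a path in $\partial E$ from $x$ to $y$, and put $\omega=\beta a^{-1}$. In $H_1(E)=\Z$, on which $\tau$ acts as $-1$, we have $[\beta(\tau\beta)^{-1}]=[\omega]-\tau_*[\omega]=2[\omega]$. So $y-x$ is a non-zero element of the kernel of $H_1(\partial E;\Z_2)\to H_1(E;\Z_2)$. The only such element is $\lambda$, and thus $y=\eps x$.
\end{proof}

The marked point lets us work relative to the boundary.

\begin{lemma}\label{lem:relative}
Let $\iota$ be an elliptic involution of the boundary of $E=E(J)$, and let $y\in\Fix(\iota)$. Every element of $F(J)$ has the form $[E,\tau,y]$ with $\tau$ extending $\iota$. If $\tau$ and $\tau'$ extend $\iota$ and $[E,\tau,y]=[E,\tau',y]$, then they are conjugate by a diffeomorphism that is the identity on $\partial E$.
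\end{lemma}

\begin{proof}
For the first claim, conjugate any representative by the diffeomorphism of Lemma \ref{lem:torus}(1), extended over a collar. For the second, choose an isomorphism that acts trivially on $H_1(\partial E)$, and modify it in an invariant collar by the isotopy of Lemma \ref{lem:torus}(2).
\end{proof}

When $J$ is trivial, $F(J)$ is a point. So two inversions of a solid torus that agree on the boundary are always conjugate relative to the boundary.

\section{Cutting along tori}\label{sec:cut}

In this section $K$ is non-trivial, $E=E(K)$, and $\mathcal{T}$ is a fixed JSJ family of $E$. We allow $M$ to be any connected union of pieces that contains $T_0=\partial E$ and is preserved by all diffeomorphisms of $(E,\mathcal{T})$. The root is the main example. The rest of $E$ consists of exteriors $E_i=E(J_i)$ of non-trivial knots, with boundaries $T_i$, for $1\leq i\leq n$.

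\subsection{Invariant companions}
The following fact is standard; compare \cite[Theorem 2]{whitten}.

\begin{lemma}\label{lem:companion}
If an inversion $\tau$ of $E$ preserves the exterior $E'\subset \operatorname{int}E$ of a non-trivial knot, then it restricts to an inversion of $E'$.
\end{lemma}

\begin{proof}
Otherwise $\tau$ is free on $\partial E'$. Extend $\tau$ to $S^3$. Its axis is connected and meets $K$, so it misses $E'$. The manifold $E'/\tau\subset S^3/\tau\cong S^3$ has torus boundary, and it is not a solid torus because $E'$ is not. Its complement is therefore a knotted solid torus $Z$, which contains the branch circle. As $E'$ is connected, some loop in $E'/\tau$ has odd linking number with the branch circle. So this circle has non-zero winding number in $Z$ and is knotted, a contradiction.
\end{proof}

\subsection{Decorations}
Let $\G$ be the group of diffeomorphisms of $M$ that extend to diffeomorphisms of $E$ preserving the meridian slope. Membership of $\G$ depends only on the permutation of the boundary tori and on the maps induced on their homology. If $g\in\G$ takes $T_i$ to $T_j$, then it extends to $S^3$ and takes $E_i$ to $E_j$. Hence it sends $(\mu_i,\lambda_i)$ to $\pm(\mu_j,\lambda_j)$, it respects our identifications with $V$, and $F(J_i)=F(J_j)$.

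\begin{defi}
An \emph{inversion of $M$} is an involution $\sigma\in\G$ that is elliptic on every boundary torus it preserves. Put $I(\sigma)=\{i\geq1:\sigma(T_i)=T_i\}$ and $\Fix_i(\sigma)=\Fix(\sigma)\cap T_i$. A \emph{decoration} of $\sigma$ is a function $d$ that assigns a knotoid $d(y)\in F(J_i)$ to each $y\in\Fix_i(\sigma)$, $i\in I(\sigma)$, and satisfies $d(vy)=v\,d(y)$ for all $v\in V$. The set of decorations is denoted $D(\sigma)$.
\end{defi}

Consider the triples $(\sigma,x,d)$ in which $\sigma$ is an inversion of $M$, $x\in\Fix_0(\sigma)$ and $d\in D(\sigma)$. They carry commuting actions of $\G$ and $V$:
$$g(\sigma,x,d)=(g\sigma g^{-1},\,g(x),\,d\circ g^{-1}),\qquad v(\sigma,x,d)=(\sigma,vx,d).$$

\begin{prop}\label{prop:glue}
There is a $V$-equivariant bijection between $F(K)$ and the set of $\G$-orbits of triples.
\end{prop}

\begin{proof}
By Theorem \ref{thm:eqjsj}, each element of $F(K)$ has a representative $(E,\tau,x)$ with $\tau(\mathcal{T})=\mathcal{T}$. By Lemma \ref{lem:companion}, $\sigma=\tau|_M$ is an inversion of $M$. By Proposition \ref{prop:dictionary}, $d(y)=[E_i,\tau|_{E_i},y]$ is a decoration. We send $[E,\tau,x]$ to the orbit of $(\sigma,x,d)$.

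Let $f$ be an isomorphism to another such representative $(E,\tau',x')$. Both $\mathcal{T}$ and $f(\mathcal{T})$ are $\tau'$-invariant, so an isotopy commuting with $\tau'$ carries $f(\mathcal{T})$ to $\mathcal{T}$. This isotopy fixes $x'$, which is an isolated fixed point in $\partial E$. We may therefore assume that $f$ preserves $\mathcal{T}$. Then $f|_M\in\G$ takes one triple to the other. So the map is well defined, and it is clearly $V$-equivariant.

To prove surjectivity, take a triple $(\sigma,x,d)$. For each $i\in I(\sigma)$, pick $y_i\in\Fix_i(\sigma)$ and use Lemma \ref{lem:relative} to extend $\sigma$ over $E_i$ so as to represent $d(y_i)$. If $\sigma$ exchanges $T_i$ and $T_j$, then $\sigma|_{T_i}$ extends to a diffeomorphism $E_i\to E_j$, because $\sigma\in\G$. Use this map on $E_i$ and its inverse on $E_j$. The result is an inversion of $E$ with the given triple.

To prove injectivity, suppose that the triples of $(E,\tau,x)$ and $(E,\tau',x')$ differ by $g\in\G$. After conjugating $\tau$ by an extension of $g$, we may assume that they are equal. Define $f$ to be the identity on $M$. For $i\in I(\sigma)$, Lemma \ref{lem:relative} extends $f$ over $E_i$ so that $f\tau=\tau'f$ there. For an exchanged pair, let $f$ be the identity on $E_i$ and $\tau'\tau$ on $E_j$. This is the identity on $T_i\cup T_j$, and again $f\tau=\tau'f$. Thus $f$ is an isomorphism.
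\end{proof}

Let $Z(\sigma)$ be the centraliser of $\sigma$ in $\G$. Proposition \ref{prop:glue} can be written as
\begin{equation}\label{eq:glue}
F(K)\cong\coprod_\sigma\big(\Fix_0(\sigma)\times D(\sigma)\big)/Z(\sigma),
\end{equation}
where $\sigma$ runs over representatives of the $\G$-conjugacy classes of inversions of $M$. Choosing points $y_i\in\Fix_i(\sigma)$ and setting $k_i=d(y_i)$ identifies $D(\sigma)$ with $\prod_{i\in I(\sigma)}F(J_i)$. In these coordinates, $g\in Z(\sigma)$ acts by
\begin{equation}\label{eq:action}
(g\cdot k)_j=v\,k_i\qquad\text{whenever }\ g(y_i)=v\,y_j .
\end{equation}

\subsection{Centralisers}
To evaluate \eqref{eq:glue}, we only need to know how $Z(\sigma)$ permutes the finite set $\Fix(\sigma)\cap\partial M$. The next lemma controls this.

\begin{lemma}\label{lem:track}
Let $g\in Z(\sigma)$ be isotopic to the identity, not necessarily equivariantly, and let $y\in\Fix_i(\sigma)$, where $i\geq 0$. Then $g(y)-y\in H_1(T_i;\Z_2)$ is represented by a loop in $T_i$ that is central in $\pi_1(M,y)$.
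\end{lemma}

\begin{proof}
Let $\beta$ be the path in $T_i$ traced by $y$ under an isotopy from the identity to $g$. For every loop $\omega$ based at $y$ we have $g\omega\simeq\beta^{-1}\omega\beta$. Since $g\sigma=\sigma g$,
$$\beta^{-1}(\sigma\omega)\beta\ \simeq\ g\sigma\omega\ =\ \sigma g\omega\ \simeq\ (\sigma\beta)^{-1}(\sigma\omega)(\sigma\beta).$$
So the loop $\beta(\sigma\beta)^{-1}$ commutes with every element of $\pi_1(M,y)$. By definition, it represents $g(y)-y$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section $M$ is the root of $K$.

\subsection{Cables}
Let $K$ be the $(p,q)$-cable of $J$. Consider the circle action $\zeta\cdot(z,w)=(\zeta^pz,\zeta^qw)$ on $S^3\subset\mathbb{C}^2$. If $J$ is trivial, $M$ is the exterior of a regular orbit, and it fibres over a disc with cone points of orders $p$ and $|q|$. Otherwise $M$ is the exterior of a regular orbit together with the orbit $z=0$, and it fibres over an annulus with one cone point. In both cases the fibration is unique up to isotopy, and the regular fibre generates the centre of $\pi_1(M)$. Its class is
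\begin{equation}\label{eq:fibre}
pq\,\mu_0+\lambda_0\ \text{ on }T_0,\qquad q\,\mu_1+p\,\lambda_1\ \text{ on }T_1.
\end{equation}

If $J$ is not invertible, then no element of $\G$ acts as $-1$ on $H_1(T_1)$, and $F(K)$ and $F(J)$ are both empty. So assume that $J$ is invertible. Complex conjugation then gives an inversion $\sigma_0$ of $M$. It commutes with the half-turn $h\in\G$ along the fibres, given by $\zeta=-1$.

\begin{lemma}\label{lem:cableunique}
Every inversion $\sigma$ of $M$ is conjugate in $\G$ to $\sigma_0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.2]{MS}, $\sigma$ preserves a Seifert fibration. After conjugating by a diffeomorphism isotopic to the identity, we may assume that it preserves the given one. It preserves each exceptional fibre, since their orders are distinct, and we may assume that $\sigma$ and $\sigma_0$ preserve the same fibred neighbourhoods of these fibres. Removing the neighbourhoods leaves a circle bundle $M'$ over a pair of pants $\Sigma$.

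As $\sigma$ is elliptic on $T_0$, it reverses the fibres. It therefore induces an orientation-reversing involution of $\Sigma$ that preserves each boundary circle. This is a reflection in three arcs, which cut $\Sigma$ into two hexagons. Over each arc, $\sigma$ reflects every fibre. Trivialise the bundle over one hexagon so that these reflections are complex conjugation, and use $\sigma$ to carry the trivialisation to the other hexagon. This identifies $(M',\sigma)$ with
\begin{equation}\label{eq:model}
\Sigma\times S^1,\qquad (b,z)\mapsto(\bar b,\bar z),
\end{equation}
where $\Sigma\subset\mathbb{C}$ is a disc with two holes centred at real points $b_1,b_2$. The same holds for $\sigma_0$. Hence $\sigma$ is conjugated to $\sigma_0$ on $M'$ by a diffeomorphism $g$ that preserves each boundary torus and the oriented fibre class $\phi$.

Use the coordinates \eqref{eq:model} for $\sigma_0$, and let $\delta_0,\delta_1,\delta_2$ be the oriented components of $\partial\Sigma\times\{1\}$. On the boundary tori, $g_*\delta_j=\delta_j+c_j\phi$ for some integers $c_j$. Their sum is zero, because $\delta_0+\delta_1+\delta_2=0$ in $H_1(M')$. The two maps
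$$(b,z)\mapsto\Big(b,\ \frac{b-b_j}{|b-b_j|}\,z\Big),\qquad j=1,2,$$
commute with $\sigma_0$, and products of their powers realise all triples $(c_0,c_1,c_2)$ with sum zero. So we may assume that $g$ acts trivially on the homology of each boundary torus of $M'$. It then extends over the removed solid tori to an element of $\G$. On each of these solid tori, $g\sigma g^{-1}$ and $\sigma_0$ are inversions that agree on the boundary. By Lemma \ref{lem:relative}, they are conjugate relative to the boundary.
\end{proof}

\begin{lemma}\label{lem:cablecentre}
Every $g\in Z(\sigma_0)$ acts on $\Fix(\sigma_0)\cap\partial M$ as the identity or as $h$.
\end{lemma}

\begin{proof}
Replacing $g$ by $g\sigma_0$ if necessary, assume that $g$ acts trivially on $H_1(T_0)$. We claim that $g$ is isotopic to the identity. It is isotopic to a fibre-preserving map, which preserves the orientations of the fibre and of the base. The base has three cone points and boundary circles in total, and each is preserved, so the induced map on the base is isotopic to the identity. Thus $g$ is isotopic to a map preserving every oriented fibre. Such a map is isotopic to the identity if $J$ is trivial, and otherwise to a power of the Dehn twist along a vertical annulus from $T_0$ to $T_1$ \cite[Section 25]{johannson}. The action on $H_1(T_0)$ shows that this power is zero, proving the claim.

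Let $x\in\Fix_0(\sigma_0)$. By Lemma \ref{lem:track}, $g(x)-x$ is a multiple of the fibre class, which equals $h(x)-x$. After composing with $h$ if necessary, $g$ fixes $x$. Since $g$ commutes with the action of $V$, it fixes all of $\Fix_0(\sigma_0)$. If $J$ is non-trivial, the model \eqref{eq:model} shows that some arc of $\Fix(\sigma_0)$ joins $T_0$ to $T_1$. Then $g$ fixes the end of this arc on $T_1$, and hence all of $\Fix_1(\sigma_0)$.
\end{proof}

By these two lemmas, \eqref{eq:glue} becomes $F(K)\cong(\Fix_0(\sigma_0)\times D(\sigma_0))/\langle h\rangle$. We have $\Fix_0(\sigma_0)\cong V$ and $D(\sigma_0)\cong F(J)$; if $J$ is trivial, both of the latter sets are points. By \eqref{eq:fibre} and \eqref{eq:action}, $h$ acts as $\rho^{pq}\eps$ on the first factor and as $\rho^q\eps^p$ on the second. This proves part $(1)$ of Theorem \ref{thm:main}.

\subsection{Hyperbolic roots}
Identify $M$ with the complement of small cusp neighbourhoods of equal volume in a complete hyperbolic manifold. By Mostow--Prasad rigidity and \cite{wald2}, every diffeomorphism of $M$ is isotopic to a unique isometry. The group $\Gamma$ consists of the isometries in $\G$. It acts faithfully on the Euclidean torus $T_0$. The elements of $\Gamma_0$ act there as translations, and all other elements act as elliptic involutions. Thus $R$ is the set of inversions of $M$ that are isometries. For $\sigma\in R$ and $c\in\Gamma_0$ we have $\sigma c\sigma=c^{-1}$, so the centraliser of $\sigma$ in $\Gamma_0$ is $C$.

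\begin{lemma}\label{lem:hyp}
Every inversion of $M$ is conjugate in $\G$ to an element of $R$. If $g\in\G$ conjugates $\sigma\in R$ to $\sigma'\in R$, then so does an element of $\Gamma_0$ that agrees with $g$ on $\Fix(\sigma)\cap\partial M$.
\end{lemma}

\begin{proof}
By the Orbifold Theorem \cite{BLP}, an inversion is conjugated to an isometry by some diffeomorphism (see \cite[Theorem 6.1]{BBHL}). Composing with an isometry, we may take this diffeomorphism to be isotopic to the identity, and so to lie in $\G$.

For the second claim, let $\bar g\in\Gamma$ be the isometry isotopic to $g$. The isometries $\bar g\sigma\bar g^{-1}$ and $\sigma'$ are isotopic, hence equal. So $\bar g^{-1}g$ lies in $Z(\sigma)$ and is isotopic to the identity. The group $\pi_1(M)$ has trivial centre and the boundary tori are incompressible, so Lemma \ref{lem:track} shows that $\bar g^{-1}g$ fixes $\Fix(\sigma)\cap\partial M$ pointwise. One of $\bar g$ and $\bar g\sigma$ lies in $\Gamma_0$, and it is the required element.
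\end{proof}

Hence, in \eqref{eq:glue}, we may let $\sigma$ run over the $\Gamma_0$-conjugacy classes in $R$ and replace $Z(\sigma)$ by $C$. An element of $C$ acts on $\Fix_0(\sigma)$ as the element of $V$ with which we identified it. This gives the bijection in part $(2)$ of Theorem \ref{thm:main}. The remaining assertion is the order $2$ case of the ``No Bad Monodromy'' proposition in \cite[Section 3]{budney2}. We include a short proof.

\begin{lemma}\label{lem:norho}
The subgroup $C\leq V$ does not contain $\rho$.
\end{lemma}

\begin{proof}
Suppose that $c\in C$ translates $T_0$ by half a meridian. It respects the filling slopes of Theorem \ref{thm:jsj}, so it extends linearly over the filling solid tori to an involution of $S^3$ that fixes $L_0$ pointwise. By Waldhausen's theorem, $L_0$ is unknotted and is the whole fixed set. As $M$ is hyperbolic, $n\geq1$.

The exterior of the unlink $L_1\cup\dots\cup L_n$ is $c$-invariant and has compressible boundary. The equivariant loop theorem \cite{MY} gives a compressing disc $\Delta$ with $c(\Delta)\cap\Delta=\varnothing$ or $c(\Delta)=\Delta$. In the first case $\Delta$ misses $L_0$. In the second, $c$ has no fixed point on $\partial\Delta$, so it acts on $\Delta$ as a half-turn, and $\Delta$ meets $L_0$ once, transversely. Thus an essential curve on some $T_i$, $i\geq1$, is either null-homotopic in $M$ or homotopic in $M$ to a curve on $T_0$. Neither can happen in a hyperbolic manifold.
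\end{proof}

\subsection{Connected sums}
By Theorem \ref{thm:lifts}, the knotoid with normal form $\alpha(H)\,k_1\cdots k_t$ lifts to $H\#rH\#\gamma_S(k_1)\#\cdots\#\gamma_S(k_t)$, and the proper prime knotoids are exactly those with prime lift. Part $(3)$ now follows from the uniqueness of the normal form in Theorem \ref{thm:turaev}. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:count}]
The set $V\times_AY$ has $4|Y|/|A|$ elements, and each $\Gamma_0$-conjugacy class in $R$ has $|\Gamma_0|/|C|$ elements. This gives the first two formulae.

In case $(3)$, each $K_i$ is invertible, and hence so is $K$ if $F(K)\neq\varnothing$. If $Q_i$ occurs $t_i$ times among $K_1,\dots,K_t$, then it occurs $(a_i-t_i)/2$ times in $H$. The multiplicities of $H_j$ and $rH_j$ in $H$ add up to $l_j$, which leaves $l_j+1$ choices. Finally, there are $t!/\prod t_i!$ sequences $(K_1,\dots,K_t)$, and $\prod\nu(Q_i)^{t_i}$ choices of knotoids over each.
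\end{proof}

\section{Rotatability, reversibility and strong inversions}\label{sec:sym}

\subsection{Proper knotoids are not rotatable}

\begin{proof}[Proof of Theorem \ref{thm:rot}]
Let $k$ be proper and prime. Its lift is prime, so part $(1)$ or part $(2)$ of Theorem \ref{thm:main} applies. The stabiliser in $V$ of a point of $V\times_AY$ is contained in $A$. Here $A$ is $\langle\rho^{pq}\eps\rangle$ or $C$, and neither contains $\rho$. So $\rho k\neq k$.

By \eqref{eq:products} and Theorem \ref{thm:turaev}, a general knotoid $\alpha(H)\,k_1\cdots k_t$ is rotatable exactly when every $k_i$ is. This happens only for $t=0$.
\end{proof}

\begin{rmk}
The table of Gabrov\v{s}ek and Cavicchioli \cite{GC} lists a few proper knotoids as rotatable. The diagram codes used there do not distinguish the tail from the head, so we read those entries as saying that $k_{\mathbf{rot}}=\pm k$. By Theorem \ref{thm:rot}, the sign must be minus.
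\end{rmk}

\subsection{Counting strong inversions}

\begin{prop}\label{prop:inversions}
For every knot $K$,
$$s(K)=\tfrac14\big(\nu(K)+\nu_\rho(K)+\nu_\eps(K)+\nu_{\rho\eps}(K)\big),$$
and $\nu_\rho(K)$ is the number of oriented knots $H$ with $H\#rH=K$. For $v\in\{\eps,\rho\eps\}$, the number $\nu_v(K)$ is as follows in the three cases of Theorem \ref{thm:main}.
\begin{enumerate}
\item It is $2\,\nu_{\rho^q\eps^p}(J)$ if $v=\rho^{pq}\eps$, and $0$ otherwise.
\item It is $0$ if $v\notin C$. If $v\in C$, it is
$$\frac{4}{|\Gamma_0|}\sum_{\sigma\in R}\ \prod_{\{i,j\}}\nu(J_i)\ \prod_{i}\nu_{v(\sigma,i)}(J_i).$$
The first product is over the pairs in $I(\sigma)$ exchanged by the isometry $v$, and the second is over the indices in $I(\sigma)$ that it fixes. Here $v(\sigma,i)\in V$ is the element by which this isometry translates $\Fix_i(\sigma)$.
\item It is the number of tuples $(H;k_1,\dots,k_t)$ with $H=rH$ and $k_{t+1-i}=vk_i$ for all $i$.
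\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{BBHL}, $s(K)=|F(K)/V|$, so the first formula is Burnside's lemma. The value of $\nu_\rho$ comes from Theorem \ref{thm:rot}. An element $v$ fixes no point of $V\times_AY$ if $v\notin A$, and it fixes $4|Y^v|/|A|$ points if $v\in A$. Together with \eqref{eq:action}, this gives $(1)$ and $(2)$. Part $(3)$ follows from \eqref{eq:products}.
\end{proof}

\subsection{The sharp bound}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Write the bound as $B(m)=4^m\beta(m)$, where $\beta(m)=\max\{1,(m-1)!/4\}$. We use induction on $m$. Let $E(J_i)$ have $m_i$ pieces, so that $\sum m_i=m-1$. Note that $\beta(m_i)\leq(m_i-1)!$ and $n!\prod(m_i-1)!\leq(m-1)!$.

Suppose that $K$ is prime. Since $|R|\leq|\Gamma_0|$, Corollary \ref{cor:count} gives $\nu(K)\leq4\prod B(m_i)=4^m\prod\beta(m_i)$. The last product is either $1$ or at most $\frac14\prod(m_i-1)!$, so it is at most $\beta(m)$.

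Suppose that $K$ is composite, so that the $J_i$ are its prime summands. For $B\geq4$ we have $l+1\leq B^{2l}$, and the sum of $B^t/t!$ over $0\leq t\leq a$ with $t\equiv a\pmod2$ is at most $B^a$. Corollary \ref{cor:count} then gives
$$\nu(K)\leq n!\prod B(m_i)\leq4^{m-1}\,n!\prod(m_i-1)!\leq4^{m-1}(m-1)!.$$

A sum of $m-1\geq2$ distinct strongly invertible hyperbolic knots has $\nu=4^{m-1}(m-1)!$, as in \cite[Proposition 1.6]{BBHL}. To attain $4^m$, take a hyperbolic two-bridge link with non-zero linking number. It has a symmetry reversing both components, and any orientation-preserving symmetry that reverses one component reverses the other. If $K$ has this link exterior as its root and an invertible companion $J$, then $R=\Gamma\setminus\Gamma_0\neq\varnothing$, and so $\nu(K)=4\nu(J)$. Apply this construction $m-1$ times to a strongly invertible hyperbolic knot.
\end{proof}

\subsection{Examples: torus knots and cables}
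There are exactly two oriented knotoids over the $(p,q)$-torus knot, and rotation exchanges them. They are reversible if $pq$ is even, and they are reverses of each other if $pq$ is odd. (In the odd case the antipodal map exchanges the half-axes, so the count of two half-axis markings in \cite[Remark 2.4]{HHS} requires $pq$ to be even.) More generally, a knot obtained from the trivial knot by $d$ cablings has exactly $2^d$ oriented knotoids over it.

By Theorem \ref{thm:main}, the strong inversions of the $(p,q)$-cable of $J$ correspond to the orbits of $\rho^q\eps^p$ on $F(J)$. For instance, let $H$ be a non-invertible prime knot, and let $J$ be the sum of $l$ copies of $H\#rH$. Then $F(J)$ consists of $l+1$ knot-type knotoids. So the $(2,3)$-cable of $J$ is a prime knot with exactly $l+1$ strong inversions.

Now let $J=3_1\#3_1$, and write $F(3_1)=\{k,k'\}$, with $k'=\rho k$. Then
$$F(J)=\{\alpha(3_1),\ kk,\ kk',\ k'k,\ k'k'\},$$
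and $\rho$ fixes only the first element. The $(2,1)$-cable $K$ of $J$ therefore has $\nu(K)=10$, $s(K)=3$ and $\nu_\eps(K)=2$. Exactly two of the ten prime knotoids over $K$ are reversible. In contrast with the hyperbolic case \cite[Theorem 1.3]{BBHL}, reversibility is thus not determined by the knot type of the lift.

\section{Planar knotoids}\label{sec:planar}

\subsection{Pointed inversions of patterns}
By \cite[Theorem 2.1 and Corollary 2.2]{GK}, a planar knotoid is an arc in $D^2\times I$ running from one vertical segment (the tail rail) to another (the head rail), up to isotopies that preserve the rails. The double cover branched along the rails is $W=S^1\times D^2$, with covering involution $\tau_W(z,w)=(\bar z,\bar w)$. The knot $\gamma_T(k)$ is the preimage of the arc.

Embed $W$ in $S^3$ in the standard way, and let $\mu_1,\lambda_1$ be its meridian and longitude. For a knot $P\subset W$ of odd winding number, let $X$ be its exterior in $W$, with boundary tori $T_0$ around $P$ and $T_1=\partial W$. A \emph{pointed inversion} $(X,\tau,x)$ consists of an involution that is elliptic on both tori and a fixed point $x\in T_0$. Isomorphisms must preserve the meridian and longitude slopes on both tori.

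\begin{lemma}\label{lem:pattern}
The set $F_T(P)$ is in bijection with the set of classes $[X,\tau,x]$, and $v[X,\tau,x]=[X,\tau,vx]$. The arc of $\Fix(\tau)$ starting at $x$ ends at a point $\hat x\in T_1$, and $\widehat{vx}=v\hat x$ for all $v\in V$.
\end{lemma}

\begin{proof}
Extend $\tau$ to an inversion of $W$. By Lemmas \ref{lem:torus} and \ref{lem:relative}, it is conjugate to $\tau_W$ by a diffeomorphism that acts trivially on $H_1(T_1)$, and is therefore isotopic to the identity. This diffeomorphism can be chosen to take any given fixed point on $T_1$ to the top of the tail rail.

Either half of $P$ between its two fixed points winds around $S^1$ through an odd multiple of $\pi$. So $P$ meets each of the two fixed arcs of $\tau_W$ once, and $\hat x$ lies on $T_1$. The points $x$ and $\rho x$ lie on the same fixed arc of $\tau_W$, whose ends differ by $\mu_1$. By the proof of Proposition \ref{prop:dictionary}, $x$ and $\eps x$ lie on the same half-axis in $S^3$. This half-axis crosses the complement of $W$ between two points that differ by $\lambda_1$. Hence $\widehat{vx}=v\hat x$.

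Normalise $\hat x$ to be the top of the tail rail. Then $P/\tau_W$ is a planar knotoid with lift $P$. Every element of $F_T(P)$ arises in this way, and isotopic arcs give isomorphic pointed inversions. Conversely, an isomorphism extends to a diffeomorphism of $W$ that commutes with $\tau_W$ and fixes $\hat x$. After composing with $\tau_W$ if necessary and applying Lemma \ref{lem:torus}(2), it is the identity on $\partial W$. It descends to a homeomorphism of the trivial two-string tangle that is the identity on the boundary. This is isotopic to the identity through maps preserving the rails: straighten a disc that separates the rails, and apply the Alexander trick on each side. So the two arcs represent the same knotoid.

Finally, rotation and reversion are realised by half-turns of $D^2\times I$ that lift to $(z,w)\mapsto(z,-w)$ and $(z,w)\mapsto(-z,w)$. These maps translate the fixed points on $T_1$ by $\mu_1$ and by $\lambda_1$ respectively, which gives the stated action of $V$.
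\end{proof}

\subsection{Satellites of knotoids}
Let $k=[X,\tau,x]\in F_T(P)$ and $j\in F(J)$. The exterior of $P(J)$ is $X\cup_{T_1}E(J)$, where $\mu_1$ and $\lambda_1$ are glued to the meridian and longitude of $J$. By Lemma \ref{lem:relative}, $\tau$ extends over $E(J)$ so that $[E(J),\tau,\hat x]=j$, uniquely up to conjugation relative to $T_1$. We set
$$k*j=[X\cup E(J),\tau,x]\in F(P(J)).$$
By Lemma \ref{lem:pattern}, $v(k*j)=(vk)*(vj)$ for all $v\in V$.

\begin{proof}[Proof of Theorem \ref{thm:planar}]
We show that $(k,j)\mapsto k*j$ is a bijection. If $P$ is the core, then $F_T(P)$ contains only the trivial knotoid $k_0^{\mathrm{pl}}$ \cite[Theorem 1.8]{BBHL}, and $k_0^{\mathrm{pl}}*j=j$.

Otherwise, the JSJ pieces of $E(P(J))$ are those of $X$ together with $E(J)$, and the last of these is not diffeomorphic to any other. So Proposition \ref{prop:glue} applies with $M=X$. Since $J$ is invertible, $\G$ is the group of diffeomorphisms of $X$ that preserve each boundary torus and its meridian and longitude slopes. By Lemma \ref{lem:pattern}, the $\G$-orbits of pairs $(\sigma,x)$ are the elements of $F_T(P)$. A decoration $d$ is freely determined by $d(\hat x)\in F(J)$, and this value is constant on each $\G$-orbit of triples. Hence the set of orbits is $F_T(P)\times F(J)$. The count follows because $\nu(J)=4$.
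\end{proof}

\subsection{Rotatable planar knotoids}
Given $a,b\in\mathbb{K}(S^2)$ and $k\in\mathbb{K}(\mathbb{R}^2)$, we form a planar knotoid $a\cdot k\cdot b$ by inserting $a$ and $b$ in small discs around the tail and the head of $k$. In three dimensions these are vertex sums, performed in small balls around the endpoints. Their preimages lie in the interior of $W$, so
\begin{equation}\label{eq:local}
(a\cdot k\cdot b)*j=a\cdot(k*j)\cdot b.
\end{equation}
The planar knotoids that have a diagram with both endpoints in the unbounded region are those of the form $\alpha(H)\cdot k_0^{\mathrm{pl}}$.

\begin{proof}[Proof of Theorem \ref{thm:planarrot}]
The knotoid $\alpha(H)\cdot k_0^{\mathrm{pl}}$ is rotatable because $\alpha(H)$ is. Conversely, let $k=[X,\tau,x]$ be rotatable, with lift $P$. Choose $J$ as in Theorem \ref{thm:planar}, and let $j\in F(J)$.

Suppose first that $P(J)$ is prime. We claim that $P$ is the core, so that $k=k_0^{\mathrm{pl}}$. If it is not, then the root $M$ of $P(J)$ is a JSJ piece of $X$. Let $g$ be an isomorphism from $(X,\tau,x)$ to $(X,\tau,\rho x)$. By Theorem \ref{thm:eqjsj}, we may assume that $\tau$ and $g$ preserve $M$. Both extend over $E(J)$. So $\sigma=\tau|_M$ is an inversion of $M$, and $g|_M\in Z(\sigma)$ takes $x$ to $\rho x$. This contradicts Lemmas \ref{lem:cableunique} and \ref{lem:cablecentre} if $P(J)$ is a cable, and Lemmas \ref{lem:hyp} and \ref{lem:norho} if $M$ is hyperbolic.

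In general, write $k*j=\alpha(H)\,k_1\cdots k_t$ in normal form. Exactly one JSJ piece of $E(P(J))$ is diffeomorphic to $E(J)$. It cannot come from $H\#rH$, where it would occur twice, so it comes from $\gamma_S(k_u)$ for some index $u$. Thus $\gamma_S(k_u)=P'(J)$ for a pattern $P'$ with the same winding number as $P$. The inversion representing $k_u$ may be taken to preserve this piece. By Lemmas \ref{lem:companion} and \ref{lem:pattern}, $k_u=k'*j'$ for some $k'\in F_T(P')$ and $j'\in F(J)$.

Put $a=\alpha(H)\,k_1\cdots k_{u-1}$ and $b=k_{u+1}\cdots k_t$. By \eqref{eq:local}, $k*j=(a\cdot k'\cdot b)*j'$. By Theorem \ref{thm:eqjsj}, an isomorphism between these pointed inversions can be chosen to respect the piece $E(J)$. Hence $k=a\cdot k'\cdot b$ and $j=j'$. Since $\rho k=k$, we have $\rho(k*j)=k*\rho j$, that is,
$$(\rho a)\cdot(\rho k'*\rho j)\cdot(\rho b)=a\cdot(k'*\rho j)\cdot b.$$
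The two middle factors have prime lift, so both sides are in normal form. Comparing them gives $\rho k_i=k_i$ for all $i\neq u$, and so $t=1$ by Theorem \ref{thm:rot}. It also gives $\rho k'*\rho j=k'*\rho j$, and so $\rho k'=k'$ by Theorem \ref{thm:planar}. As $P'(J)$ is prime, the first case shows that $k'=k_0^{\mathrm{pl}}$. Therefore $k=\alpha(H)\cdot k_0^{\mathrm{pl}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} K. L. Baker and D. Buck, \emph{The classification of rational subtangle replacements between rational tangles}, arXiv:1304.7669.

\bibitem{BBHL} A. Barbensi, D. Buck, H. A. Harrington and M. Lackenby, \emph{Double branched covers of knotoids}, arXiv:1811.09121.

\bibitem{boileau} M. Boileau, \emph{N{\oe}uds rigidement inversibles}, in: Low-dimensional topology, London Math. Soc. Lecture Note Ser. 95, 1985.

\bibitem{BLP} M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005), 195--290.

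\bibitem{BS} F. Bonahon and L. C. Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987), 441--479.

\bibitem{BI} K. Boyle and A. Issa, \emph{Equivariant 4-genera of strongly invertible and periodic knots}, arXiv:2101.05413.

\bibitem{budney1} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006), 319--359.

\bibitem{budney2} R. Budney, \emph{Topology of knot spaces in dimension 3}, Proc. Lond. Math. Soc. 101 (2010), 477--496.

\bibitem{CM} J. S. Calcut and J. R. Metcalf-Burton, \emph{Double branched covers of theta-curves}, J. Knot Theory Ramifications 25 (2016), 1650046.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{GC} B. Gabrov\v{s}ek and P. Cavicchioli, \emph{A table of knotoids in $S^3$ up to seven crossings}, arXiv:2603.06335.

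\bibitem{GK} N. G\"ug\"umc\"u and L. H. Kauffman, \emph{New invariants of knotoids}, European J. Combin. 65 (2017), 186--229.

\bibitem{hartley} R. Hartley, \emph{Knots and involutions}, Math. Z. 171 (1980), 175--185.

\bibitem{HHS} M. Hirasawa, R. Hiura and M. Sakuma, \emph{Invariant Seifert surfaces for strongly invertible knots}, arXiv:2206.02097.

\bibitem{johannson} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{kojima} S. Kojima, \emph{Finiteness of symmetries on 3-manifolds}, RIMS K\^oky\^uroku 501 (1983).

\bibitem{MS} W. H. Meeks III and P. Scott, \emph{Finite group actions on 3-manifolds}, Invent. Math. 86 (1986), 287--346.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. 56 (1981), 225--239.

\bibitem{paoluzzi} L. Paoluzzi, \emph{On hyperbolic type involutions}, Rend. Istit. Mat. Univ. Trieste 32, suppl. 1 (2001), 221--256.

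\bibitem{sakuma} M. Sakuma, \emph{On strongly invertible knots}, in: Algebraic and topological theories (Kinosaki, 1984), Kinokuniya, 1986, 176--196.

\bibitem{sakuma2} M. Sakuma, \emph{Uniqueness of symmetries of knots}, Math. Z. 192 (1986), 225--242.

\bibitem{turaev} V. Turaev, \emph{Knotoids}, Osaka J. Math. 49 (2012), 195--223.

\bibitem{wald2} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{wald} F. Waldhausen, \emph{\"Uber Involutionen der 3-Sph\"are}, Topology 8 (1969), 81--91.

\bibitem{whitten} W. Whitten, \emph{Inverting double knots}, Pacific J. Math. 97 (1981), 209--216.

\end{thebibliography}

\end{document}
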